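\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\sX}{\mathscr X}
\newcommand{\sK}{\mathscr K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sL}{\mathsf L}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[A short construction of self-similar Euler blow-up]{A short construction of self-similar blow-up for the $d$-dimensional Euler equations with $C^{1,(1-2/d)-}$ velocity}
\author{Claude}
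\date{Autonomous unpublished manuscript}

\begin{abstract}
Shao, Wei, Zhang and Zhang proved that, for $d\ge3$ and $0<\alpha<1-2/d$, the incompressible Euler equations have self-similar blow-up solutions with $C^{1,\alpha}_{\rm loc}$ velocity, smooth away from the origin. We give a short proof of their theorem. The vorticity is prescribed on a capped cone instead of a sphere. With this choice the fixed-point argument closes between pointwise barriers, and no derivative of the vorticity has to be estimated uniformly in the similarity exponent. We also obtain their finite-energy, asymptotically self-similar solutions, by an argument that never differentiates the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Euler equations
\begin{equation}\label{euler}
\pa_tu+u\cdot\nabla u+\nabla P=0,\qquad \operatorname{div}u=0\qquad\text{in }[0,T)\times\R^d,\quad d\ge3.
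\end{equation}
The vorticity matrix $\bm\omega$ has entries $\omega_{ij}=\pa_iu_j-\pa_ju_i$.

\subsection{Axisymmetric flows without swirl}
Write $x=(x',z)\in\R^{d-1}\times\R$ and $r=|x'|$. If $u=u^r(t,r,z)e_r+u^z(t,r,z)e_z$, the only nonzero entries of $\bm\omega$ are $\omega_{id}=-\omega_{di}=\omega x_i/r$ for $i<d$, where $\omega=\pa_ru^z-\pa_zu^r$. The vorticity equation becomes
\begin{equation}\label{rel}
(\pa_t+u\cdot\nabla)\frac{\omega}{r^{d-2}}=0.
\end{equation}
The critical H\"older exponent is $\alpha_d:=1-2/d$. For global regularity at or above it in low dimensions, see \cite{Dan,SWZ}.

For $d=3$ and small $\alpha$, Elgindi \cite{Elg} found self-similar blow-up with $C^{1,\alpha}$ velocity, and finite-energy examples followed in \cite{EGM,CMZ}. The full range $\alpha<1/3$ was reached by Shkoller \cite{Shk} with a Lagrangian method, and by Chen \cite{Ch1,Ch2}, whose self-similar profiles start from a computer-assisted one-dimensional profile. Shao, Wei, Zhang and Zhang \cite{SWZZ} constructed profiles analytically for all $d\ge3$ and $\alpha<\alpha_d$. Bang and Cheskidov \cite{BC} have since given a multiscale construction in $\R^3$ of one datum that lies in every $C^{1,\alpha}$, $\alpha<1/3$, and blows up. It provides neither a profile nor a rate.

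\subsection{Main results}
We give new proofs of Theorems 1.1 and 1.3 of \cite{SWZZ}. Let $m$ be the odd element of $\{d-2,d-1\}$.

\begin{theorem}\label{main}
Let $d\ge3$ and $0<\alpha<\alpha_d$. There is $\gamma_0>1$ such that, for each $\gamma>\gamma_0$, uncountably many divergence-free, axisymmetric, swirl-free fields $u_{\rm s}\in C^{1,\alpha}_{\rm loc}(\R^d)\cap C^\infty(\R^d\setminus\{0\})$ have the following properties, with $C=C(d,\alpha,\gamma)$.
\begin{enumerate}
\item {\bf Self-similarity.} $|u_{\rm s}|\le C\jx^{1-1/\gamma}$ and $\bm\omega_{\rm s}\in C^\alpha(\R^d)\cap C^\infty(\R^d\setminus\{0\})$. For every $T>0$, a solution of \eqref{euler} and its vorticity are given by
\[
u(t,x)=(T-t)^{\gamma-1}u_{\rm s}\Big(\frac{x}{(T-t)^\gamma}\Big),\qquad
\bm\omega(t,x)=\frac1{T-t}\,\bm\omega_{\rm s}\Big(\frac{x}{(T-t)^\gamma}\Big).
\]
\item {\bf Decay.} $|\bm\omega_{\rm s}|\le Cr^{d-2}|z|\,|x|^{-d+1-1/\gamma}$ for $|x|\ge1$.
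\item {\bf Symmetry.} The scalar vorticity $\omega_{\rm s}$ is odd in $z$, and positive for $r,z>0$.
\item {\bf Non-degeneracy.} $\omega_{\rm s}$ vanishes to order exactly $m$ in $r$ on $\{r=0,\,z>0\}$, and to order exactly one in $z$ on $\{z=0,\,r>0\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Finite-energy blow-up]\label{finite}
For $d,\alpha,\gamma$ as above, \eqref{euler} has an axisymmetric swirl-free solution on some interval $[0,T)$ such that $u(0)\in C^{1,\alpha}(\R^d)\cap C^\infty(\R^d\setminus\{0\})\cap L^2(\R^d)$, $\bm\omega(0)$ has compact support, and
\[
\|\bm\omega(t)\|_{L^\infty}\sim(T-t)^{-1}.
\]
The solution is asymptotically self-similar: there are a profile from Theorem \ref{main}, a scale $\lambda(t)\sim(T-t)^\gamma$ and $\nu>0$ such that
\begin{equation}\label{conv}
\big|\gamma\lambda(t)^{1/\gamma}\,\omega(t,\lambda(t)x)-\omega_{\rm s}(x)\big|\le C(T-t)^\nu|x|^{1/(2\gamma)}|\omega_{\rm s}(x)|.
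\end{equation}
The constants here depend on the solution.
\end{theorem}

The proofs are shorter for two reasons.

First, along a characteristic of the profile equation, $r^{1/\gamma}\omega$ varies like $(r/z)^{\alpha_d}$, up to a small error in the exponent. In \cite{SWZZ} the vorticity is prescribed at $|x|\sim1$. From there $r/z$ changes by a factor that can be exponentially large in $\gamma$, so the error must be integrated with bounds uniform in $\gamma$. This is done with uniform anisotropic estimates for one derivative of the vorticity and two derivatives of the stream function. We prescribe the vorticity near the cone $r=z$, capped very far from the origin. The error then costs only a small power of $r/z$, which the Newtonian potential tolerates. The one derivative bound that we need may depend on $\gamma$ in any way.

Second, the stability proof of \cite{SWZZ} loses a derivative. It is recovered there through first-order estimates for the perturbation and second-order estimates for the profile. We keep the perturbed velocity inside the transport operator and compare the nonlinear and linear flows by compactness. A single weighted supremum norm is then enough.

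\begin{remark}
(1) The following ideas come from \cite{SWZZ}: the elliptic--transport fixed point with prescribed strain at the origin, the lift to $\R^{d+4}$, the coordinate $Z$ below, the radial approximation of the potential (compare \cite{KS,Elg}), the small-ball estimate in Lemma \ref{pot}(3), and the smoothness bootstrap. So do the weighted norm and the splitting of the linearized operator into outgoing transport and a compact part. Removing finitely many unstable modes by a topological argument is standard; see \cite{MRRS,Ch2,SWZZ}. We use the classical Lyapunov--Perron sum for this. No result of \cite{SWZZ} is assumed.

(2) Remark 1.4 of \cite{SWZZ} supplements the finite-energy theorem with \eqref{conv} and with its analogue for first derivatives. We do not reprove that analogue.
\end{remark}

\subsection{Organization of the paper}
Sections \ref{s2} and \ref{s3} reduce the two theorems to a few propositions. Sections \ref{s4}--\ref{s6} prove those needed for Theorem \ref{main}, and Section \ref{s7} proves those needed for Theorem \ref{finite}.

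\section{A road-map of the proof: the profiles}\label{s2}

\subsection{Self-similar formulation}
Put $n=d-2$, $\eps=1/\gamma$, $\jx=(1+|x|^2)^{1/2}$ and $\Pi_+=\{r>0,z>0\}$. A function on $\Pi_+$ is also regarded as a function of $X=(X',X'')\in\R^{d+1}\times\R^3$, with $r=|X'|$ and $z=|X''|$. Restriction to the subspace $\R^{d-1}\times\R$ then gives an axisymmetric function on $\R^d$ that is even in $z$. Scalar vorticities are instead extended oddly in $z$. Let $\cN F=\Gamma*F$, where $\Gamma=c_d|X|^{-d-2}$ is the fundamental solution of $-\Delta_X$ in $\R^{d+4}$.

By direct computation, the field
\[
V[\psi]:=r(\psi+z\pa_z\psi)\,e_r-z\big((d-1)\psi+r\pa_r\psi\big)e_z
\]
is divergence-free and has scalar vorticity $-rz\Delta_X\psi$. For $u_{\rm s}=\gamma V[\psi]$ and $\omega_{\rm s}=\gamma\omega$, equation \eqref{rel} therefore follows from
\begin{gather}
b\cdot\nabla\frac{\omega}{r^n}=-(n+\eps)\frac{\omega}{r^n},\qquad b:=x+V[\psi],\label{tr}\\
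\psi=\cN F,\qquad F:=\frac{\omega}{rz}.\label{ell}
\end{gather}

\subsection{Functional spaces}
Fix $\theta=\frac1{10}\min\{\alpha_d-\alpha,\frac1d\}$, and let $\eps$ and $a>0$ satisfy
\begin{equation}\label{par}
0<\eps\le\min\{\theta,\alpha\},\qquad 1-3\theta\le\frac{da}{1+a}\le1-2\theta.
\end{equation}
Except in Sections \ref{s3} and \ref{s7}, constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ and $\alpha$. Those in $\lesssim_\eps$ may also depend on $\eps$.

With a function $\psi$ we associate
\[
p=\frac{d\,\psi}{1+\psi},\qquad Z=(1+\psi)z,\qquad A=\pa_zZ=1+\psi+z\pa_z\psi,\qquad\rho=(r^2+Z^2)^{1/2}.
\]
Let $\cA$ be the set of $\psi$ such that $\psi,\pa_z\psi\in C^1(\Pi_+)$ and
\begin{equation}\label{A}
0<\psi\le\eps^{-1}|x|^{-\eps},\qquad|z\pa_z\psi|\le\theta\psi,\qquad p\le1-\theta,\qquad p\ge1-4\theta\ \text{ for }|x|\le1.
\end{equation}
For the density $F$ we use two barriers and a cone:
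\[
W_1=r^{\alpha-1}\jx^{-1-\alpha-\eps},\qquad W_2=z^{\theta-2}\jx^{-\theta-\eps},\qquad\mathcal C=\{z\ge1,\ 3z\le r\le4z\}.
\]
Given $M,M'\ge1$ and $L\ge4$, let $\cB$ be the set of locally Lipschitz $F$ on $\Pi_+$ such that
\begin{gather}
M^{-1}\jx^{-2-\eps}\mathbf 1_{\mathcal C}\le F\le M(W_1+W_2),\label{B1}\\
F\le M'W_1,\label{B2}\\
|r\pa_rF|\le LF,\qquad|z\pa_zF|\le LF.\label{B3}
\end{gather}
This set is convex and contains $\jx^{-2-\eps}$. By the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence in $\Pi_+$. The constants are chosen in the order $M,\eps,M',L$. Only $M$ has to be independent of $\eps$.

\subsection{A fixed-point formulation}
Given $\psi\in\cA$, define the capped cone
\[
\Sigma=\{\Phi=1\},\qquad\Phi=\frac{r^2}{1+Z^2}+\frac{Z^2}{R^2},\qquad R=3\Big(\frac{d}{\theta\eps^2}\Big)^{1/\eps}.
\]
It follows $r=Z$ for $1\ll Z\ll R$. We solve \eqref{tr} with the datum
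\begin{equation}\label{data}
\omega=\omega^\sharp:=r^mZ\rho^{-m-1-\eps}\qquad\text{on }\Sigma.
\end{equation}
Write $w=|x|\jx^{-1-\eps}$.

\begin{proposition}[Transport]\label{PT}
There are $M=M(d,\alpha)$ and $M'=M'(d,\alpha,\eps)$ with the following property. For $\psi\in\cA$, the problem \eqref{tr}, \eqref{data} has a unique solution $\omega\in C^1(\Pi_+)$. It is positive, $F=\omega/(rz)$ satisfies \eqref{B1} and \eqref{B2}, and
\begin{equation}\label{decay}
\omega\lesssim_\eps r^mz|x|^{-m-1-\eps}\qquad\text{for }|x|\ge1.
\end{equation}
If moreover, for some $\Lambda\ge1$,
\begin{equation}\label{der}
|x||\nabla\psi|\lesssim_\eps w,\qquad|z^2\pa_z^2\psi|\lesssim_\eps\Lambda w,
\end{equation}
then $|r\pa_rF|+|z\pa_zF|\lesssim_\eps\Lambda F$.
\end{proposition}

From now on $\cB$ is defined with these $M$ and $M'$.

\begin{proposition}[Potential]\label{PE}
There is $\eps_0=\eps_0(d,\alpha)\in(0,\min\{\theta,\alpha\})$ such that, for $\eps<\eps_0$, $L\ge4$ and $F\in\cB$, the function
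\[
\psi_F:=a\,\cN F/\cN F(0)
\]
lies in $\cA\cap C^1(\R^{d+4})$ and satisfies \eqref{der} with $\Lambda=L^{1-\alpha/2}$. Also $\cN F(0)\sim\eps^{-1}$.
\end{proposition}

Fix $\eps<\eps_0$. For $F\in\cB$, let $\mathcal TF$ be the density that Proposition \ref{PT} produces from $\psi_F$. It satisfies \eqref{B1} and \eqref{B2}. It satisfies \eqref{B3} with $C_\eps L^{1-\alpha/2}$ in place of $L$, where $C_\eps$ is independent of $L$. We fix $L=L(d,\alpha,\eps)$ so large that $C_\eps L^{1-\alpha/2}\le L$. Then $\mathcal T$ maps $\cB$ into itself.

\begin{proposition}[Fixed point]\label{PF}
The map $\mathcal T$ has a fixed point $F\in\cB$. The functions $\psi_F$ and $F/r^{m-1}$ are smooth and positive on $\R^{d+4}\setminus\{0\}$.
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
Take $\gamma_0=1/\eps_0$. With $F$ from Proposition \ref{PF}, set
\[
F_*=aF/\cN F(0),\qquad\psi_*=\cN F_*=\psi_F,\qquad\omega_*=rzF_*,\qquad u_{\rm s}=\gamma V[\psi_*].
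\]
Since \eqref{tr} is linear in $\omega$, the pair $(\psi_*,\omega_*)$ solves \eqref{tr} and \eqref{ell}. The field $u_{\rm s}$ is continuous on $\R^d$ and smooth away from the origin. By \eqref{A} and \eqref{der}, $|u_{\rm s}|\lesssim_\eps\jx^{1-\eps}$. Its scalar vorticity $\omega_{\rm s}=\gamma\omega_*$ is $r^mz$ times a smooth positive function on $\R^d\setminus\{0\}$ that is even in $z$. This gives (3) and (4). Property (2) follows from \eqref{decay} and $m\ge d-2$.

Up to sign, the nonzero entries of $\bm\omega_{\rm s}$ are $f=\gamma x_izF_*$. By \eqref{B2} and \eqref{B3},
\[
|f|\lesssim_\eps\min\{1,r^\alpha\},\qquad|\nabla_{x'}f|\lesssim_\eps r^{\alpha-1},\qquad|\pa_zf|\lesssim_\eps1.
\]
To estimate $f(x',z)-f(y',z)$, use the second bound if $|x'-y'|\le|x'|/2$ and the first otherwise. Together with the third bound, this gives $\bm\omega_{\rm s}\in C^\alpha(\R^d)$. As $u_{\rm s}$ is continuous, the equations $\Delta u_{{\rm s},j}=\sum_i\pa_i\omega_{{\rm s},ij}$ hold in distributions across the origin. Schauder estimates yield $u_{\rm s}\in C^{1,\alpha}_{\rm loc}$.

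By \eqref{tr}, the continuous field $(1-\gamma)u_{\rm s}+(\gamma x+u_{\rm s})\cdot\nabla u_{\rm s}$ is curl-free away from the origin. Hence it is a gradient on $\R^d$, which gives the pressure and completes (1). Finally, $\pa_1u_{{\rm s},1}(0)=\gamma a$. The uncountably many values of $a$ allowed by \eqref{par} therefore give distinct profiles. \qed

\section{A road-map of the proof: finite energy}\label{s3}

Fix a profile as above, and let $\rho$ and $b_*=x+V[\psi_*]$ be those of $\psi_*$. Here and in Section \ref{s7}, constants may depend on the profile. Put $\delta=\eps/2$. Let $\sX$ be the Banach space of continuous functions $g$ on $\R^d\setminus\{0\}$, axisymmetric and even in $z$, such that $\rho^{-\delta}g\to0$ at $0$ and at $\infty$. Its norm is $\|g\|=\sup\rho^{-\delta}|g|$.

\subsection{The rescaled flow}
Call $g_0\in\sX$ a \emph{cutoff datum} if $1+g_0$ belongs to $C_c^\infty(\R^d)$, is nonnegative, and equals $1$ near the origin. The field $u_0=V[\cN((1+g_0)F_*)]$ then has the compactly supported vorticity $(1+g_0)\omega_*$. It is smooth away from the origin and is $O(|x|^{-d-1})$ at infinity, so it lies in $C^{1,\alpha}\cap L^2$. Let $u$ be the maximal solution of \eqref{euler} with $u(0)=u_0$. Define the rescaled time $s$ and the perturbation $g(s)$ by
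\begin{equation}\label{resc}
s=\frac1a\int_0^t\pa_1u_1(t',0)\,dt',\qquad\omega(t,x)=e^{\eps s}\big[(1+g(s))\,\omega_*\big](e^sx).
\end{equation}

\begin{lemma}\label{apriori}
We have $g(s)\in\sX$ and $0<ds/dt=e^{\eps s}(1+O(\|g(s)\|))$. If $g_0$ ranges over the cutoff data in a finite-dimensional affine space, then $(s,g_0)\mapsto g(s)\in\sX$ is continuous and its domain is relatively open.
\end{lemma}

\begin{proposition}[Linear approximation]\label{PL}
There are $c>0$ and an operator $S$ on $\sX$, the sum of a compact operator and one of norm at most $e^{-c}$, with the following property. For each integer $k\ge1$ there are $\eta_k,C_k>0$ such that, if $\|g(s_0)\|\le2\eta_k$, then $g$ exists on $[s_0,s_0+k]$, satisfies $\|g(s)\|\le C_k\|g(s_0)\|$ there, and
\[
\|g(s_0+k)-S^kg(s_0)\|\le3e^{-ck}\|g(s_0)\|.
\]
\end{proposition}

This does not say that the flow is differentiable at the profile. The error is linear in $g(s_0)$, but its coefficient is small enough for our purpose.

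\subsection{Proof of Theorem \ref{finite}}
The essential spectral radius of $S$ is at most $e^{-c}$. Hence the spectrum of $S$ in $\{|\zeta|>e^{-c}\}$ consists of isolated eigenvalues of finite algebraic multiplicity \cite[Chapter IV]{EN}. Choose $\mu\in(e^{-c},1)$ such that the circle $|\zeta|=\mu$ misses the spectrum. Let $\sP$ be the Riesz projection for $\{|\zeta|>\mu\}$; it is real and has finite rank. Since $\sX\cap C_c^\infty(\R^d\setminus\{0\})$ is dense in $\sX$, there is a linear map $\mathcal I$ from $\sP\sX$ into this subspace with $\sP\mathcal Ih=h$.

Let $\sigma\in(0,1/3]$ be small, depending only on $\sP$ and $\mathcal I$. By the spectral radius formula we can fix $k$ so large that $\sL:=\mu^{-k}S^k$ satisfies
\[
\|\sL(1-\sP)\|\le\sigma,\qquad\|\sL^{-1}\sP\|\le\sigma,\qquad3e^{-ck}\mu^{-k}\le\sigma.
\]
Here $\sL^{-1}$ is the inverse on $\sP\sX$. Let $0<\eta\le\eta_k$ and $y_j=\mu^{-kj}g(kj)$. By Proposition \ref{PL}, if $\|y_j\|\le2\eta$, then $y_{j+1}$ is defined and
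\begin{equation}\label{rec}
y_{j+1}=\sL y_j+e_j,\qquad\|e_j\|\le\sigma\|y_j\|.
\end{equation}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The function $g^\flat=\chi(|x|/\ell)-1$ has norm $O(\ell^{-\delta})$. For $h\in\sP\sX$ with $\|h\|\le\sigma\eta$, put
\[
g_0=g^\flat+\mathcal I(h-\sP g^\flat).
\]
Take $\eta$ small and then $\ell$ large. Then $\|g^\flat\|\le\sigma\eta$ and each $g_0$ is a cutoff datum. Moreover $\sP g_0=h$, and $\|g_0\|\le\eta$ because $\sigma$ is small.

Let $\chi_j=\prod_{i\le j}\chi(\|y_i\|/\eta)$, understood as zero from the first vanishing factor on, and set
\[
\mathcal H(h)=-\sum_{j\ge0}\chi_j\,\sL^{-j-1}\sP e_j.
\]
Terms with $\chi_j=0$ are omitted. By Lemma \ref{apriori} and \eqref{rec}, the $j$th term is continuous in $h$ and has norm at most $2\eta\sigma^{j+2}$. So $\mathcal H$ maps the ball $\|h\|\le\sigma\eta$ continuously into itself, and Brouwer's theorem gives $h=\mathcal H(h)$.

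For this $h$, suppose that $\|y_i\|\le\eta$ for all $i\le j$. Then $\chi_i=1$ for $i\le j$, and \eqref{rec} gives
\[
\sP y_{j+1}=\sL^{j+1}h+\sum_{i\le j}\sL^{j-i}\sP e_i=-\sum_{i>j}\chi_i\,\sL^{j-i}\sP e_i.
\]
Thus $\|\sP y_{j+1}\|\le\sigma\eta$. Also $\|(1-\sP)y_{j+1}\|\le(1+\|1-\sP\|)\sigma\eta$, so $\|y_{j+1}\|\le\eta$. By induction, $g$ exists for all $s\ge0$ and $\|g(s)\|\lesssim\mu^s$.

Lemma \ref{apriori} now gives $ds/dt\sim e^{\eps s}$. Hence $t$ tends to a finite limit $T$ as $s\to\infty$, with $T-t\sim e^{-\eps s}$, and $\lambda:=e^{-s}\sim(T-t)^\gamma$. Formula \eqref{resc} yields \eqref{conv} with $\nu=\gamma\ln(1/\mu)$. Since $\rho^\delta\omega_*$ is bounded, $\|(1+g(s))\omega_*\|_{L^\infty}$ is a positive continuous function of $s$ that tends to $\|\omega_*\|_{L^\infty}$. Therefore $\|\bm\omega(t)\|_{L^\infty}\sim e^{\eps s}\sim(T-t)^{-1}$. \qed

\section{Analysis of the transport equation}\label{s4}

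This section proves Proposition \ref{PT}.

\subsection{Characteristics}
Let $\psi\in\cA$. Since $p<1$, we have $\psi<\frac1{d-1}\le\frac12$, so $z\le Z\le\frac32z$ and $1\le A\le2$. Thus $(r,Z)$ are $C^1$ coordinates on $\Pi_+$. In $b\cdot\nabla Z$ the two terms containing $\pa_r\psi$ cancel, leaving $Az(1-(d-1)\psi)=A(1-p)Z$. With $\cD=A^{-1}b\cdot\nabla$ and $\tau=r/Z$, we obtain
\begin{equation}\label{char}
\cD\ln r=1,\qquad\cD\ln Z=1-p,\qquad\cD\ln\tau=p,\qquad\theta\le\cD\ln\rho\le1.
\end{equation}
The characteristics, that is, the integral curves of $\cD$, are therefore unique and defined for all $s\in\R$. Since $p\lesssim_\eps\rho^{-\eps}$ and $w\lesssim\min\{\rho,\rho^{-\eps}\}$, each of them satisfies
\begin{equation}\label{int}
\int_{\{\rho\ge1\}}p\,ds+\int_\R w\,ds\lesssim_\eps1.
\end{equation}
Applying \eqref{char} to the two terms of $\Phi$ gives
\begin{equation}\label{transv}
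\cD\Phi\ge\frac{2\theta}{1+Z^2}\,\Phi>0.
\end{equation}
Along a characteristic, $\Phi$ runs from $0$ to $\infty$. So the characteristic through a point $x$ meets $\Sigma$ at exactly one point $x_0$, and does so transversally. The subscript $0$ will denote values at $x_0$. Note that $\Phi\le\rho^2$, and that $1\le\rho\le2R$ on $\Sigma$.

Equation \eqref{tr} reads
\begin{equation}\label{ode}
\cD\ln\omega=n-\frac{n+\eps}{A}.
\end{equation}
Since $p$ and $A$ are $C^1$, integration from $\Sigma$ gives a unique solution, which is positive and $C^1$. We rewrite \eqref{ode} as
\begin{equation}\label{key}
\cD\ln(r^\eps\omega)=(n+\eps)\Big(1-\frac1A\Big)=\frac{n+\eps}{d}\Big(1+\frac{z\pa_z\psi}{A\psi}\Big)\,\cD\ln\tau.
\end{equation}
The coefficient of $\cD\ln\tau$ differs from $\alpha_d=n/d$ by at most $\frac\eps d+\frac{d-1}d\theta\le\theta$. As $\cD\ln\tau>0$, integration gives, for some $\kappa=\kappa(x)$,
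\begin{equation}\label{formula}
r^\eps\omega=H(\tau_0)\Big(\frac\tau{\tau_0}\Big)^\kappa,\qquad|\kappa-\alpha_d|\le\theta.
\end{equation}
Here
\[
H(\tau):=r^\eps\omega^\sharp=\tau^{m+\eps}(1+\tau^2)^{-(m+1+\eps)/2}\le\min\{\tau,\tau^{-1}\}.
\]

\subsection{The upper bound in \eqref{B1}}
We have $\alpha+\eps\le\kappa\le1-\theta$. Hence $H(\tau_0)\le\tau_0^\kappa$, and \eqref{formula} gives
\[
\omega\le r^{-\eps}\tau^\kappa.
\]
Let $\rho\ge1$. If $\tau\le1$, then $z\sim\jx$ and $\omega\le Z^{-\eps}\tau^\alpha$, so $F\lesssim W_1$. If $\tau\ge1$, then $r\sim\jx$ and $\omega\le r^{-\eps}\tau^{1-\theta}$, so $F\lesssim W_2$.

On $\{\rho=1\}$ we have $\omega\lesssim r^\alpha Z$. For $\tau\le1$ this was just shown. For $\tau\ge1$, note that $\Phi\le1$ implies $\tau_0\ge\tau$, so that $r^\eps\omega\le H(\tau_0)\le1/\tau=Z/r$. In $\{\rho\le1\}$, \eqref{A} and \eqref{key} give
\[
\cD\ln\frac{\omega}{r^\alpha Z}\ge(\alpha_d-\theta)p-\eps-\alpha-(1-p)\ge\alpha_d-\alpha-10\theta\ge0.
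\]
Following the characteristic out to $\rho=1$, we get $\omega\lesssim r^\alpha Z$. That is,
\begin{equation}\label{inner}
F\lesssim W_1\qquad\text{for }\rho\le1.
\end{equation}

\subsection{The lower bound in \eqref{B1}}
In $\mathcal C$ we have $2\le\tau\le4$ and $\Phi\ge\tau^2/2>1$. So $x_0$ precedes $x$, and $\tau_0\le\tau$. If $Z_0\le R/2$, then $\tau_0^2\ge r_0^2/(1+Z_0^2)\ge3/4$. If $Z_0>R/2$, then $z\ge Re^{\theta s}/3$ at time $s$ after $x_0$. In that case the choice of $R$ gives
\[
\ln\frac\tau{\tau_0}\le\int_0^\infty p\,ds\le\frac d\eps\int_0^\infty\Big(\frac{Re^{\theta s}}3\Big)^{-\eps}ds=1.
\]
In both cases $1/2\le\tau_0\le\tau\le4$. Hence $r^\eps\omega\gtrsim1$ in $\mathcal C$ by \eqref{formula}. This proves \eqref{B1} with $M=M(d,\alpha)$.

\subsection{Bounds that depend on $\eps$}
The function $f=\ln(\omega/\omega^\sharp)$ vanishes on $\Sigma$. By \eqref{key} and $|\tau H'|\lesssim H$, we have $|\cD f|\lesssim p$. Since $\Sigma\subset\{\rho\ge1\}$, \eqref{int} gives $|f|\lesssim_\eps1$ for $\rho\ge1$. This proves \eqref{decay}. It also gives $F\lesssim_\eps\jx^{-2-\eps}\le W_1$ for $\rho\ge1$, which with \eqref{inner} proves \eqref{B2}.

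Now assume \eqref{der}. Let $\pa=Z\pa_Z$ at fixed $r$, so that $\pa=(1+\psi)A^{-1}z\pa_z$, and put $\xi=\pa\ln\omega$. On $\Sigma$ the gradient of $f$ is parallel to that of $\Phi$, so $\pa f=\cD f\,\pa\Phi/\cD\Phi$ there. Since $|\pa\Phi|\le2\Phi$ and $|\pa\ln\omega^\sharp|\lesssim1$, \eqref{transv} gives $|\xi|\lesssim_\eps1$ on $\Sigma$. Along characteristics, the variational equation of \eqref{ode} is
\[
\cD\xi=(\pa p)\,\xi+(n+\eps)A^{-2}\pa A.
\]
By \eqref{der}, $|\pa p|\lesssim_\eps w$ and $|\pa A|\lesssim_\eps\Lambda w$; thus $\Lambda$ enters only the source term. Gr\"onwall's inequality and \eqref{int} give $|z\pa_z\ln\omega|\lesssim_\eps\Lambda$. Finally, $b^r/r=A\ge1$ and $|b^z/z|\lesssim_\eps1$, so \eqref{tr} gives the same bound for $r\pa_r\ln\omega$. This completes the proof of Proposition \ref{PT}. \qed

\section{Analysis of the elliptic equation}\label{s5}

\subsection{Estimates for the Newtonian potential}

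\begin{lemma}\label{pot}
Let $0<\eps\le1$, $\Psi=\cN F$ and $\lambda=\langle X\rangle$, and put $I(\lambda)=\int_{|Y|>2\lambda}\Gamma F\,dY$.
\begin{enumerate}
\item If $|F|\le W_1+W_2$, then $|I(\lambda)|\lesssim\eps^{-1}\lambda^{-\eps}$ and, for $rz\neq0$,
\[
|\Psi(X)-I(\lambda)|+z|\nabla\Psi(X)|\lesssim\lambda^{-\eps}.
\]
\item If $|F|\le W_1$, then $\Psi\in C^1(\R^{d+4})$ and $|\nabla\Psi|\lesssim\lambda^{-1-\eps}$. If $|F_j|\le W_1$ and $F_j\to F$ in distributions on $\Pi_+$, then $\cN F_j\to\cN F$ in $C^1_{\rm loc}(\R^{d+4})$.
\item If $F$ is locally Lipschitz in $\Pi_+$, $|F|\le W_1$ and $|z\pa_zF|\le LW_1$ with $L\ge4$, then $\pa_z\Psi\in C^1(\Pi_+)$ and $z|\pa_z^2\Psi|\lesssim L^{1-\alpha/2}\lambda^{-1-\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\jx$ by $|x|$ bounds $W_1+W_2$ by a homogeneous function of degree $-2-\eps$ that is integrable on the unit sphere. Hence $\int_{|Y|\le\ell}|F|\lesssim\ell^{d+2-\eps}$. Summing over dyadic shells gives the bound for $I$, and also
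\[
\int_{|Y|>2\lambda}|Y|^{-d-3}|F|\,dY\lesssim\lambda^{-1-\eps}.
\]
For $|Y|>2\lambda$ we have $|\Gamma(X-Y)-\Gamma(Y)|+\lambda|\nabla\Gamma(X-Y)|\lesssim\lambda|Y|^{-d-3}$. This region therefore contributes $O(\lambda^{-\eps})$ to $\Psi-I$ and to $\lambda\nabla\Psi$. By the mass bound, so does the region $|Y|\le2\lambda$, $|X-Y|\ge\lambda/2$.

In the remaining ball $B(X,\lambda/2)$ we have $\langle Y\rangle\sim\lambda$, so
\[
W_1\lesssim\lambda^{-1-\alpha-\eps}|Y'|^{\alpha-1},\qquad W_2\lesssim\lambda^{-\theta-\eps}|Y''|^{\theta-2}.
\]
Integrating first in the variable on which the weight does not depend, we find
\begin{align}
\int_{B(X,\ell)}\frac{|Y'|^{\alpha-1}}{|X-Y|^{d+3}}\,dY&\lesssim\int_{|X'-Y'|\le\ell}\frac{|Y'|^{\alpha-1}}{|X'-Y'|^{d}}\,dY'\lesssim\ell^\alpha,\label{k1}\\
\int_{B(X,\ell)}\frac{|Y''|^{\theta-2}}{|X-Y|^{d+2}}\,dY&\lesssim\int_{|X''-Y''|\le\ell}\frac{|Y''|^{\theta-2}}{|X''-Y''|}\,dY''\lesssim\ell^\theta,\notag\\
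z\int_{\R^{d+4}}\frac{|Y''|^{\theta-2}}{|X-Y|^{d+3}}\,dY&\lesssim z\int_{\R^3}\frac{|Y''|^{\theta-2}}{|X''-Y''|^2}\,dY''\lesssim z^\theta.\notag
\end{align}
In the first two lines the middle integral is largest at $X=0$, by rearrangement. In the third it converges and is homogeneous in $z$. Taking $\ell=\lambda/2$ proves (1) and the bound in (2).

Suppose $|F|\le W_1$. By \eqref{k1}, cutting off the kernel smoothly at a small distance $\ell$ from its singularity changes the integrals for $\Psi$ and $\nabla\Psi$ by $O(\ell^\alpha)$. The modified potentials are locally bounded in $C^2$, uniformly in $F$. So the functions $\cN F$ form a precompact subset of $C^1_{\rm loc}$. For a sequence as in (2), $F_j/W_1\to F/W_1$ weakly-$*$ in $L^\infty$, and hence $\cN F_j\to\cN F$ pointwise. This proves (2).

For (3), let $v=\pa_{X''_i}\Psi$. Then $-\Delta v=\pa_{X_i''}F$ in $\{z>0\}$. The right side is locally bounded where $rz\ne0$, so $v$ is $C^1$ there. Take $\ell=zL^{-1/2}\le z/2$. Green's formula in $B(X,\ell)$, part (2) and \eqref{k1} give
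\[
|\nabla v(X)|\lesssim\frac1\ell\sup_{B(X,\ell)}|v|+\frac Lz\int_{B(X,\ell)}\frac{W_1(Y)}{|X-Y|^{d+3}}\,dY\lesssim\frac{\lambda^{-1-\eps}}z\big(L^{1/2}+L^{1-\alpha/2}\big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{PE}}
Let $F\in\cB$. The lower bound in \eqref{B1} gives $I(\lambda)\gtrsim\int_{5\lambda}^\infty\ell^{-1-\eps}d\ell$. Hence $I(\lambda)\sim\eps^{-1}\lambda^{-\eps}$ for $\lambda\ge1$. The errors in Lemma \ref{pot}(1) are smaller than this by a factor $O(\eps)$. For small $\eps$ we therefore have $\cN F(0)\sim\eps^{-1}$ and
\[
\psi_F=a\,(1+O(\eps))\frac{I(\jx)}{I(1)},\qquad|z\pa_z\psi_F|\lesssim\eps\psi_F.
\]
The constants here come from \eqref{B1} alone, so they depend only on $d$ and $\alpha$. The function $I$ is nonincreasing, and $I(1)-I(\sqrt2)\lesssim1$. It follows that
\[
0<\psi_F\lesssim\jx^{-\eps},\qquad\psi_F\le a+O(\eps),\qquad\psi_F=a+O(\eps)\ \text{ for }|x|\le1.
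\]
In view of \eqref{par}, all of \eqref{A} holds once $\eps<\eps_0(d,\alpha)$. The regularity of $\psi_F$ and \eqref{der} follow from Lemma \ref{pot}(2) and (3), applied to $F/M'$. \qed

\section{Existence and regularity of the fixed point}\label{s6}

This section proves Proposition \ref{PF}.

\subsection{Existence}
Let $F_j\to F$ in $\cB$. By Lemma \ref{pot}(2), $\psi_{F_j}\to\psi_F$ in $C^1_{\rm loc}$. Since $\pa_zZ_j\ge1$, the inverses of the coordinate maps $(r,z)\mapsto(r,Z_j)$ converge locally uniformly. Hence so do $p_j$ and $A_j$, as functions of $(r,Z)$. In these coordinates $\Sigma$ and the datum \eqref{data} do not depend on $j$. The limit $p$ is locally Lipschitz, so the characteristics converge. By \eqref{transv}, so do the times at which they meet $\Sigma$. Integrating \eqref{ode} gives $\mathcal TF_j\to\mathcal TF$ pointwise, and hence in the compact set $\cB$.

Thus $\mathcal T$ is a continuous self-map of a nonempty compact convex subset of the Fr\'echet space $C(\Pi_+)$. By the Schauder--Tychonoff theorem it has a fixed point $F$.

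\subsection{Smoothness}
Write $\psi=\psi_F$ and $\omega=rzF$, and work in $\R^{d+4}\setminus\{0\}$. The map $(X',X'')\mapsto(X',(1+\psi)X'')$ is a bijection with Jacobian $(1+\psi)^2A\ge1$. It is therefore a diffeomorphism, as smooth as $\psi$. In the new variables, $\cD$ is the field $(X',(1-p)X'')$, and $\Phi$ and $\rho$ are smooth. Inequality \eqref{transv} persists on $\{rz=0\}$, so every trajectory crosses $\Sigma$ once and transversally. Put $G=\omega/(r^mZ)$. Then $F=r^{m-1}(1+\psi)G$, and
\begin{equation}\label{G}
\cD\ln G=n-m-1+p-\frac{n+\eps}A,\qquad G=\rho^{-m-1-\eps}\ \text{ on }\Sigma.
\end{equation}
The right side of the differential equation is bounded, and by \eqref{char} the time needed to reach $\Sigma$ is locally bounded. So $F$ is locally bounded. Since $-\Delta_X\psi$ is a multiple of $F$, we get $\psi\in C^{1,1/2}_{\rm loc}$.

Suppose $\psi\in C^{j,1/2}_{\rm loc}$ with $j\ge1$. Then the change of variables, the flow and the crossing time are $C^j$, while $p,A\in C^{j-1,1/2}_{\rm loc}$. Integrating \eqref{G} gives $\ln G\in C^{j-1,1/2}_{\rm loc}$. As $m$ is odd, $r^{m-1}$ is a polynomial, so $F\in C^{j-1,1/2}_{\rm loc}$. Schauder estimates give $\psi\in C^{j+1,1/2}_{\rm loc}$. By induction $\psi$ and $\ln G$ are smooth, and $\psi>0$ because $\Gamma>0$. \qed

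\section{Linear approximation of the rescaled flow}\label{s7}

We use the classical H\"older theory of \eqref{euler}; see \cite[Chapter 4]{Che} and \cite[Chapter 7]{BCD}. A divergence-free $u_0\in C^{1,\alpha}\cap L^2$ with compactly supported vorticity generates a unique maximal solution in $L^\infty_{\rm loc}([0,T^*);C^{1,\alpha}\cap L^2)$. If $T^*<\infty$, then $\int_0^{T^*}\|\bm\omega\|_{L^\infty}dt=\infty$. If such data converge to $u_0$ in $C^{1,\alpha}\cap L^2$ and $t_1<T^*$, then their solutions eventually exist on $[0,t_1]$, are uniformly bounded in $C^{1,\alpha}$ there, and converge in $C([0,t_1];C^1)$.

Put $q_*=\omega_*/r^n$. By \eqref{B3} and Proposition \ref{PF},
\begin{equation}\label{logq}
r\pa_r\ln|q_*|\ \text{ and }\ z\pa_z\ln|q_*|\ \text{ are bounded and continuous on }\R^d\setminus\{0\}.
\end{equation}

\subsection{The compact part}
For $g\in\sX$ define
\[
\Psi_g=\cN(gF_*),\qquad\phi_g=\Psi_g-\frac{\Psi_g(0)}a\psi_*,\qquad\sK g=-V[\phi_g]\cdot\nabla\ln|q_*|.
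\]
We have $|gF_*|\lesssim\|g\|\,r^{\alpha-1}\jx^{-1-\alpha-\delta}$. Lemma \ref{pot}, with $\delta$ in place of $\eps$, gives $|\Psi_g|+\jx|\nabla\Psi_g|\lesssim\|g\|$. Since $\phi_g(0)=0$, this and \eqref{logq} give
\begin{equation}\label{K}
|\phi_g|+|x||\nabla\phi_g|+|\sK g|\lesssim\|g\|\min\{1,|x|\}.
\end{equation}
Note that $\rho^{-\delta}\min\{1,|x|\}\to0$ at $0$ and at $\infty$. Together with Lemma \ref{pot}(2), this shows:
\begin{equation}\label{cc}
\text{if $g_j$ is bounded in $\sX$ and converges in distributions, then $\sK g_j$ converges in $\sX$.}
\end{equation}
The limit is $0$ if $g_j\to0$. In particular, $\sK$ is compact.

\subsection{Proof of Lemma \ref{apriori}}
All bounds in this proof are locally uniform in time and in the datum. By uniqueness, $u$ keeps the symmetries of $u_0$. Thus $u^r/r$ and $u^z/z$ are bounded and $C^\alpha$, with values $\pa_1u_1(t,0)$ and $(1-d)\pa_1u_1(t,0)$ at the origin. Along particle paths, $r$ and $z$ change by bounded factors, so \eqref{rel} gives $0\le\omega/(rz)\lesssim W_1$. It follows that $u=V[\cN(\omega/(rz))]$, because the difference lies in $L^2$ and has zero divergence and curl. Evaluating $\pa_1u_1$ at the origin, we find $ds/dt>0$.

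In the rescaled variables, particles move with the field
\[
b(s,x)=x+e^s\frac{dt}{ds}\,u(t,e^{-s}x),\qquad\operatorname{div}b=d.
\]
By \eqref{rel}, $q=(1+g)q_*$ satisfies $(\pa_s+b\cdot\nabla)q=-(n+\eps)q$. Put $v=b-b_*$. Then, along the trajectories of $b$,
\begin{equation}\label{geq}
(\pa_s+b\cdot\nabla)g=-(1+g)\,v\cdot\nabla\ln|q_*|.
\end{equation}
By the choice of $s$, the functions $v^r/r$ and $v^z/z$ vanish at the origin, so they are $O(\min\{1,|x|^\alpha\})$. Integrate \eqref{geq} and use \eqref{logq}. We find that $g$ is jointly continuous in $s$, in $x\ne0$ and in the datum, and that $|g|\lesssim\min\{1,|x|^\alpha\}$. Since $0<\delta<\alpha$, this gives continuity with values in $\sX$. The domain is open by the classical theory.

Finally, inserting \eqref{resc} into $u=V[\cN(\omega/(rz))]$ gives
\begin{equation}\label{v}
\frac{ds}{dt}=e^{\eps s}\Big(1+\frac{\Psi_g(0)}a\Big),\qquad v=\frac{a}{a+\Psi_g(0)}\,V[\phi_g].
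\end{equation}
As $|\Psi_g(0)|\lesssim\|g\|$, the lemma follows. \qed

\subsection{Proof of Proposition \ref{PL}}
Equation \eqref{geq}, with $v$ given by \eqref{v}, is autonomous, so we shift $s_0$ to $0$. Let $U(s,s')$ be composition with the backward flow of $b$ from time $s$ to time $s'\le s$. Let $S_0(s-s')$ be the same operator for $b_*$.

\smallskip\noindent{\bf Step 1. Transport.}
By \eqref{char}, $b_*\cdot\nabla\ln\rho\ge\theta$. By \eqref{der}, $r\pa_r\ln\rho$ and $z\pa_z\ln\rho$ are bounded. As long as $\|g\|$ is small, \eqref{K} and \eqref{v} thus give $b\cdot\nabla\ln\rho\ge\theta/2$. With $c=\delta\theta/2$ we obtain, in the operator norm of $\sX$,
\begin{equation}\label{U}
\|U(s,s')\|\le e^{-c(s-s')},\qquad\|S_0(s)\|\le e^{-cs}.
\end{equation}
By \eqref{K} and \eqref{v}, the right side of \eqref{geq} is $\sK g+O(\|g\|^2)$ in $\sX$. Hence
\begin{equation}\label{duh}
g(s)=U(s,0)g(0)+\int_0^sU(s,s')\big[\sK g(s')+O(\|g(s')\|^2)\big]ds'.
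\end{equation}
If $\eta_k$ is small, Gr\"onwall's inequality and continuity give $\|g(s)\|\le e^{Cs}\|g(0)\|$ for $s\le k$, as long as the solution exists. Then $dt/ds$ and $\|\bm\omega\|_{L^\infty}$ stay bounded, so the solution exists on all of $[0,k]$.

\smallskip\noindent{\bf Step 2. The linear flow.}
The semigroup $S_0$ is strongly continuous, as one checks on compactly supported functions. Let $S(s)$ be its perturbation by the bounded operator $\sK$:
\begin{equation}\label{S}
S(s)f=S_0(s)f+\int_0^sS_0(s-s')\sK S(s')f\,ds'.
\end{equation}
For $\|f\|\le1$ and $s=1$, the integrand stays in a fixed compact subset of $\sX$. So $S:=S(1)$ differs from $S_0(1)$ by a compact operator.

\smallskip\noindent{\bf Step 3. Comparison.}
Fix $k$. We claim that, as $\|g(0)\|\to0$,
\begin{equation}\label{two}
\big\|\big(U(s,s')-S_0(s-s')\big)\sK\big\|\to0,\qquad\big\|\sK\big(U(s,0)-S_0(s)\big)\big\|\to0,
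\end{equation}
uniformly for $0\le s'\le s\le k$. Indeed, $|v|\lesssim\|g\||x|$, so the flow of $b$ tends locally uniformly to that of $b_*$. Hence $U(s,s')-S_0(s-s')\to0$ on each compactly supported element of $\sX$. By \eqref{U}, the convergence is then uniform on compact subsets of $\sX$. This proves the first limit.

For the second, let $\mathcal Y$ and $\mathcal Y_*$ be the two flows from time $0$ to time $s$. Both have Jacobian $e^{d\cdot s}$. For a test function $\varphi$ supported away from the origin,
\[
\int_{\R^d}\varphi\,\big(U(s,0)-S_0(s)\big)f\,dx=e^{d\cdot s}\int_{\R^d}(\varphi\circ\mathcal Y-\varphi\circ\mathcal Y_*)f\,dx\to0,
\]
uniformly for $\|f\|\le1$ and $s\le k$. Applying \eqref{cc} along any sequence of solutions, times and functions $f$ proves the second limit.

Now put
\[
E(s)=\big[g(s)-U(s,0)g(0)\big]-\big[S(s)-S_0(s)\big]g(0).
\]
Subtract \eqref{S} from \eqref{duh}, and use the two limits in \eqref{two} in turn:
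\begin{align*}
E(s)&=\int_0^sS_0(s-s')\sK\big[g(s')-S(s')g(0)\big]ds'+o(\|g(0)\|)\\
&=\int_0^sS_0(s-s')\sK E(s')\,ds'+o(\|g(0)\|).
\end{align*}
By Gr\"onwall's inequality, $\|E(k)\|\le e^{-ck}\|g(0)\|$ if $\eta_k$ is small enough. By \eqref{U}, the terms $U(k,0)g(0)$ and $S_0(k)g(0)$ obey the same bound. Adding the three bounds proves the proposition. \qed

\end{document}
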